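# A short proof of the Springer correspondence for the Lie algebras $G_2$, $F_4$ and their duals in small characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xue determined the Springer correspondence for the Lie algebras of type $G_2$ and $F_4$ and their duals in characteristics 2 and 3. We give one proof for all of her cases. A degeneration argument first gives the dimension of Springer fibres, uniformly in type and characteristic. The tables are then forced by $b$-invariants, a closure rule, and the requirement that certain characters be permutation characters. The only further geometry is that a general polynomial has distinct roots and that two conics with finite intersection meet in at most four points.

## 1. Statement and background

Let $G$ be a connected reductive group over an algebraically closed field of characteristic $p$. Fix a maximal torus and Borel subgroup $T\subset B$. Let $W$ be the Weyl group and $N$ the number of positive roots.

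Let $E$ be $\mathfrak g$ or $\mathfrak g^*$. Write $E=\mathfrak n^-\oplus E_0\oplus\mathfrak n$ for its negative, zero and positive weight spaces, and put $\mathfrak b=E_0\oplus \mathfrak n$. The nilpotent cone is $\mathcal N=G\mathfrak n$. For $x$ in an orbit $O\subset\mathcal N$ put
$$\mathcal B_x=\{gB: g^{-1}x\in\mathfrak n\},\qquad A=Z_G(x)/Z_G(x)^\circ,$$
$$d=d(O)=N-\tfrac12\dim O=\tfrac12(\dim Z_G(x)-\operatorname{rank}G).$$
The Springer correspondence is an injection $\rho\mapsto(O,\phi_\rho)$ from $\operatorname{Irr}W$ to pairs with $\phi_\rho\in\operatorname{Irr}A$. We say that $\rho$ *lives on* $O$.

We use the labels of [X17]; the characters $\chi_{i,j}$ are described in §§5–6. For each orbit, the characters of $W$ are listed in the following order of $\phi$:

- $(2),(1^2)$ for $S_2$;
- $(3),(21),(1^3)$ for $S_3$;
- $(4),(31),(22),(211),(1^4)$ for $S_4$.

The first $\phi$ is the trivial one. A dash marks a pair outside the image.

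**Theorem A.** *(i) In type $G_2$ the correspondence is as follows.*

| orbit | $d$ | $A$ | characters |
|---|---|---|---|
| $G_2$ | 0 | 1 | $\chi_{1,1}$ |
| $G_2(a_1)$ | 1 | $S_3$ | $\chi_{2,1},\ \chi_{1,3},\ -$ |
| $\tilde A_1$ | 2 | 1 | $\chi_{2,2}$ |
| $A_1$ | 3 | 1 | $\chi_{1,4}$ |
| $0$ | 6 | 1 | $\chi_{1,2}$ |

*For $E=\mathfrak g$ and $p=3$, the table changes in two ways. The orbit $G_2(a_1)$ has $A=S_2$ and entries $\chi_{2,1},-$. There is an extra orbit $(\tilde A_1)_2$, with $d=3$, $A=1$ and character $\chi_{1,3}$.*

*(ii) In type $F_4$ with $p\ne2$ the correspondence is as follows.*

| orbit | $d$ | $A$ | characters |
|---|---|---|---|
| $F_4$ | 0 | 1 | $\chi_{1,1}$ |
| $F_4(a_1)$ | 1 | $S_2$ | $\chi_{4,2},\ \chi_{2,3}$ |
| $F_4(a_2)$ | 2 | $S_2$ | $\chi_{9,1},\ \chi_{2,1}$ |
| $B_3$ | 3 | 1 | $\chi_{8,1}$ |
| $C_3$ | 3 | 1 | $\chi_{8,3}$ |
| $F_4(a_3)$ | 4 | $S_4$ | $\chi_{12,1},\ \chi_{9,3},\ \chi_{6,2},\ \chi_{1,3},\ -$ |
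| $C_3(a_1)$ | 5 | $S_2$ | $\chi_{16,1},\ \chi_{4,4}$ |
| $B_2$ | 6 | $S_2$ | $\chi_{9,2},\ \chi_{4,1}$ |
| $\tilde A_2+A_1$ | 6 | 1 | $\chi_{6,1}$ |
| $A_2+\tilde A_1$ | 7 | 1 | $\chi_{4,3}$ |
| $\tilde A_2$ | 9 | 1 | $\chi_{8,2}$ |
| $A_2$ | 9 | $S_2$ | $\chi_{8,4},\ \chi_{1,2}$ |
| $A_1+\tilde A_1$ | 10 | 1 | $\chi_{9,4}$ |
| $\tilde A_1$ | 13 | $S_2$ | $\chi_{4,5},\ \chi_{2,2}$ |
| $A_1$ | 16 | 1 | $\chi_{2,4}$ |
| $0$ | 24 | 1 | $\chi_{1,4}$ |

*For $E=\mathfrak g^*$ and $p=2$, the table holds with the following changes. The orbits $F_4(a_2)$ and $A_2$ have $A=1$ and keep only their first entry. There are two extra orbits, both with $A=1$: the orbit $(B_3)_2$, with $d=4$ and character $\chi_{2,1}$, and the orbit $(A_2)_2$, with $d=12$ and character $\chi_{1,2}$.*

**Theorem B.** *For every connected reductive $G$, every $p$, and $E=\mathfrak g$ or $\mathfrak g^*$, we have $\dim\mathcal B_x=d(Gx)$ for all $x\in\mathcal N$. There are at most $|W|$ nilpotent orbits.*

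### Previous work

In large characteristic the tables are due to Springer [Sp] and Shoji [Sh]. In characteristics 2 and 3, Theorem A is the main result of Xue [X17], and it includes every case determined there. The remaining case $(F_4,\mathfrak g,p=2)$ is due to Spaltenstein [Spa] and is not reproved in [X17] or here. Antor [An] has since treated a different, "exotic", module for $F_4$. I know of no proof of Theorem A in bad characteristic other than Xue's.

Her proof uses:

- induction of orbits, with a list of induced orbits;
- the restriction and induction theorems for Springer representations;
- the characteristic 2 correspondence in types $B_3$ and $C_3$;
- Alvis's induction tables;
- explicit generators of the groups $S_3$ and $S_4$, computed from Chevalley's relations. For $S_4$ this is done separately for $p=2$ and $p=3$.

The conclusions of Theorem B are known from the classification of orbits. In bad characteristic they were obtained case by case, partly by computer; see [HS, X14, X17].

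### What is new

The contribution is the proofs. They use none of the five ingredients above, and they do not use the characteristic 0 tables. The proof of Theorem B is elementary and uses no classification. I do not know an earlier case-free proof of it in bad characteristic.

For Theorem A we take as given the construction of the correspondence (§3), the classification of orbits (§4), and the irreducible characters of $W$ with their $b$-invariants [GP]. All three are also inputs to [X17].

## 2. Proof of Theorem B

First,
$$\mathcal N\cap\mathfrak b=\mathfrak n.\tag{1}$$
Indeed, if $y\in\mathfrak b\cap g\mathfrak n$ and $g\in bwB$ with $b\in B$, then $b^{-1}y\in\mathfrak b\cap w\mathfrak n\subset\mathfrak n$.

**Upper bound** (Steinberg [St2]). Let
$$Z=\{(x,g_1B,g_2B):x\in g_1\mathfrak n\cap g_2\mathfrak n\}.$$
Over the pairs of flags in relative position $w$, this is a vector bundle of rank $N-\ell(w)$ on a base of dimension $N+\ell(w)$. So $Z$ has $|W|$ irreducible components, each of dimension $2N$.

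Let $X\subset\mathcal N$ be locally closed and $G$-stable. If $\dim\mathcal B_x=f$ is constant on $X$, then
$$\dim X+f=N+\dim(X\cap\mathfrak n),\qquad \dim X+2f\le 2N.\tag{2}$$
The equation computes $\dim G\times^B(X\cap\mathfrak n)$ in two ways. The inequality bounds the dimension of the preimage of $X$ in $Z$. Hence
$$\dim(X\cap\mathfrak n)\le\tfrac12\dim X.\tag{3}$$
Partitioning $X$ by the value of $\dim\mathcal B_x$ shows that (3) holds without the constancy assumption.

**Lower bound.** We use a linear form of Drinfeld's interpolation between a $\mathbb G_m$-variety and its attractor and repeller [DG].

Let $X=\overline O$, and let $\lambda$ be a regular dominant cocharacter. The operators $\lambda(t)|_{\mathfrak n}$ and $\lambda(t)^{-1}|_{\mathfrak n^-}$ are polynomial in $t$ and vanish at $t=0$. In particular $0\in X$. Define a closed subset of $\mathbb A^1\times\mathfrak n^-\times E_0\times\mathfrak n$ by
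$$\mathcal X=\{(t,v,h,u):\ v+h+\lambda(t)u\in X,\quad \lambda(t)^{-1}v+h+u\in X\}.$$

For $t\neq0$ the two conditions are equivalent, since the two vectors are conjugate under $\lambda(t)$. So the part of $\mathcal X$ with $t\ne0$ is isomorphic to $\mathbb G_m\times X$. Its closure is irreducible of dimension $\dim X+1$ and contains the origin. By Krull's principal ideal theorem, the fibre of $\mathcal X$ at $t=0$ has dimension at least $\dim X$.

That fibre is given by $v+h\in X$ and $h+u\in X$, which forces $h=0$ by (1). So it is $(X\cap\mathfrak n^-)\times(X\cap\mathfrak n)$. The two factors are conjugate under the longest element of $W$. Therefore
$$\dim(\overline O\cap\mathfrak n)\ge\tfrac12\dim O.$$

By (3), the boundary $\overline O\setminus O$ meets $\mathfrak n$ in dimension less than $\frac12\dim O$. Thus $\dim(O\cap\mathfrak n)=\frac12\dim O$, and (2) gives $\dim\mathcal B_x=d(O)$.

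Finally, the preimages in $Z$ of distinct orbits are disjoint, locally closed, and of dimension $2N$. So there are at most $|W|$ orbits. ∎

Since there are finitely many nilpotent orbits, each is stable under the connected group of nonzero scalars.

## 3. Three rules

From now on $G$ has type $G_2$ or $F_4$. For a set $J$ of simple roots, let $P_J$ and $W_J$ be the corresponding parabolic subgroups. We use the following notation.

- $\mathfrak n_J$ is the sum of the weight spaces $E_\gamma$ with $\gamma>0$ and $\gamma\notin\mathbb ZJ$.
- $\mathfrak p_J$ is the sum of $\mathfrak b$ and the $E_\gamma$ with $\gamma\in\mathbb ZJ$.
- $O_J$ is the orbit of $\sum_{\alpha\in J}e_\alpha$, where $0\ne e_\alpha\in E_\alpha$.
- $y_\gamma$ is the $\gamma$-coordinate of $y\in E$, in a Chevalley basis or its dual.

Both $\mathfrak n_J$ and $\mathfrak p_J$ are $P_J$-stable. Conjugating by $T$ shows that $O_J$ does not depend on the choice of the $e_\alpha$.

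We recall the construction of the correspondence. It is due to Lusztig and Borho–MacPherson [Lu, BM]; see [X09a, X09b] for $\mathfrak g$ and $\mathfrak g^*$ in bad characteristic. It applies here because $G$ is both adjoint and simply connected.

- The map $\varphi:G\times^B\mathfrak b\to E$ is small, and is a Galois covering with group $W$ over the regular semisimple locus. So $K=R\varphi_*\overline{\mathbb Q}_\ell$ is a shifted intersection complex with a $W$-action.
- The stalk of $K$ at $x\in\mathcal N$ is $H^*(\mathcal B_x)$. At $x=0$ it is the coinvariant algebra of $W$, with degrees doubled.
- $\operatorname{Hom}_W(\rho,K)|_{\mathcal N}[2N]$ is the simple perverse sheaf $\mathrm{IC}(\overline O,\phi_\rho)$. This defines the injection $\rho\mapsto(O,\phi_\rho)$.

For $x\in O$, let $\mathcal C$ be the set of $d$-dimensional irreducible components of $\mathcal B_x$. It is a basis of $M=H^{2d}(\mathcal B_x)^*$, permuted by $A$. Permutation modules and $W$-modules are self-dual, so taking stalks gives
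$$M\cong\bigoplus_{\rho\text{ lives on }O}\phi_\rho\otimes\rho\qquad\text{as an }A\times W\text{-module}.\tag{4}$$

Let $V$ be the reflection representation. Let $b(\rho)$ be the least $i$ such that $\rho$ occurs in $S^iV$. The first rule is a standard observation of Borho and MacPherson.

**Rule 1.** *On each orbit $O$ lives a unique character $\rho_O$ with trivial $\phi$. It satisfies $b(\rho_O)=d(O)$.*

*Proof.* By Theorem B the set $\mathcal C$ is nonempty, so $M^A\ne0$. The lowest cohomology sheaf of $\mathrm{IC}(\overline O,1)[-2N]$ lies in degree $2d$ and contains the constant sheaf on $\overline O$. Take the stalk at $0$. ∎

For a simple root $\alpha$, an *$\alpha$-line* is a fibre of $\pi:G/B\to G/P_\alpha$. For $C\in\mathcal C$ put
$$\tau(C)=\{\alpha\text{ simple}:(g^{-1}x)_\alpha=0\text{ for all }gB\in C\}.$$
The next lemma is classical in characteristic 0 [Ho, BM]. We prove it in our setting.

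**Lemma 1.** *If $\alpha\in\tau(C)$, then $C$ is a union of $\alpha$-lines. The components $C$ with $\alpha\in\tau(C)$ span the $(-1)$-eigenspace of $s_\alpha$ on $M$.*

*Proof.* Factor $\varphi$ as
$$G\times^B\mathfrak b\longrightarrow G\times^{P_\alpha}\mathfrak p_\alpha\xrightarrow{\ \varphi'\ }E.$$
The first map is proper and is generically the quotient by $s_\alpha$, so it is surjective. The fibres of $\varphi'$ are therefore the images under $\pi$ of the fibres of $\varphi$, and $\varphi'$ is small too.

Thus $R\varphi'_*\overline{\mathbb Q}_\ell\to K$ is a map of shifted intersection complexes. It is generically the inclusion of the $s_\alpha$-invariants, hence it is so everywhere. Taking stalks and dualising, the $(-1)$-eigenspace of $s_\alpha$ is the kernel of
$$\pi_*:M\to H^{2d}(\pi(\mathcal B_x))^*.$$

The closed subset $Y=\{gB:g^{-1}x\in\mathfrak n_\alpha\}$ of $\mathcal B_x$ is a union of $\alpha$-lines. Any two distinct points of an $\alpha$-line can be written as $gB$ and $gs_\alpha B$, and $\mathfrak n\cap s_\alpha\mathfrak n=\mathfrak n_\alpha$. Hence $\pi$ is injective on $\mathcal B_x\setminus Y$.

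If $\alpha\in\tau(C)$, then $C\subset Y$. By maximality $C=\pi^{-1}\pi(C)$, so $\pi_*[C]=0$. The other members of $\mathcal C$ map generically injectively onto distinct $d$-dimensional components of $\pi(\mathcal B_x)$. Their images under $\pi_*$ are therefore linearly independent. ∎

Put $\mathcal C_J=\{C\in\mathcal C:J\subset\tau(C)\}$. Let $m_J(\rho)$ be the multiplicity of the sign character in $\rho|_{W_J}$.

**Rule 2.** *The permutation character of $A$ on $\mathcal C_J$ is*
$$\sum_{\rho\text{ lives on }O}m_J(\rho)\,\phi_\rho .$$
*In particular, $A$ has $m_J(\rho_O)$ orbits on $\mathcal C_J$.*

*Proof.* By Lemma 1, $\mathcal C_J$ is a basis of the subspace of $M$ on which $W_J$ acts by sign. Apply (4). ∎

**Rule 3.** *If $\rho$ lives on $O$ and has a nonzero $W_J$-fixed vector, then $O_J\subset\overline O$. Hence $O=O_J$ or $d(O)<d(O_J)$.*

*Proof.* By Lemma 1, averaging over $W_J$ kills every $C$ with $\tau(C)\cap J\neq\emptyset$. It does not kill $M$, so some $C$ has $\tau(C)\cap J=\emptyset$. A general point of this $C$ gives $y\in O\cap\mathfrak n$ with $y_\alpha\ne0$ for all $\alpha\in J$.

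Let $\mu$ be the cocharacter that pairs to $1$ with the roots in $J$ and to $2$ with the other simple roots. Then $t^{-1}\mu(t)y$ lies in $O$, and its limit as $t\to0$ lies in $O_J$. ∎

## 4. The orbits

We use two things from the classification of orbits.

**(a)** The list of orbits with their $d$ and $A$, as displayed in Theorem A.

**(b)** The names of some orbits $O_J$. In type $G_2$, a short root vector lies in $(\tilde A_1)_2$ when that orbit exists, and in $\tilde A_1$ otherwise. In type $F_4$, number the simple roots $1,2,3,4$ along the diagram, with $1,2$ long. Then
$$O_4=\tilde A_1,\quad O_{34}=\tilde A_2,\quad O_{23}=B_2,\quad O_{134}=\tilde A_2+A_1,\quad O_{234}=C_3.$$
The orbit $O_{123}$ is $(B_3)_2$ when that orbit exists, and $B_3$ otherwise.

For $\mathfrak g$ these facts are in [Stu, HS, LS]. Put $r=3$ in type $G_2$ and $r=2$ in type $F_4$. If $p\ne r$, then $\mathfrak g$ is a simple $G$-module [Hog]. Its dual is simple with the same highest weight, so $\mathfrak g^*\cong\mathfrak g$.

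For $\mathfrak g^*$ with $p=r$, the classification [X14, §7, Tables 1 and 2] lists representatives of the $G(\mathbb F_q)$-orbits and their stabiliser orders. We read off (a) and (b) as follows.

*For (a)* we follow a remark in [X17, §3.1]. By Lang's theorem, for suitable large $q$, the number of rational orbits in $O$ is the class number of $A$. The largest leading coefficient of their stabiliser orders is $|A|$. The class number is 1 or 2, so that $A=1$ or $S_2$, with two exceptions.

- For $G_2(a_1)$ the group has order 6 and three classes, so it is $S_3$.
- For $F_4(a_3)$ it has order 24 and five classes. Its character degrees must be $1,1,2,3,3$, so it has no quotient of order 8 and no quotient isomorphic to $\mathrm{Alt}_4$. It therefore has four Sylow 3-subgroups, and its action on them identifies it with $S_4$.

*For (b)*, the representative of $\tilde A_1$ in type $G_2$ is a short root vector. In type $F_4$ the representatives of the six named orbits are sums of root vectors with the following supports, in the order above:
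$$\{1232\},\quad\{1111,0121\},\quad\{1110,0122\},\quad\{1110,0121,1222\},$$
$$\{0001,0120,1110\},\quad\{1000,0110,0122\}.$$
These are bases of subsystems of types $\tilde A_1$, $\tilde A_2$, $B_2$, $\tilde A_2A_1$, $C_3$, $B_3$. None of these is properly contained in a parabolic subsystem of the same rank. So each support is $W$-conjugate to the stated $J$.

We also need part of the Tits–Steinberg description of the subregular fibre [St1, §3.10]. Let $\alpha,\beta$ be the adjacent simple roots with $\alpha$ short and $\beta$ long.

**Lemma 2.** *Assume $E=\mathfrak g^*$ or $p\ne r$. For the orbit $O$ with $d=1$ we have $|\mathcal C_{\{\beta\}}|\ge r$.*

*Proof.* Rule 1 gives $\rho_O=V$, so $O$ meets $\mathfrak n_\alpha$ by Rule 2. Every element of $\mathfrak n_\alpha$ has $d\ge1$, and the orbits with $d\geq2$ form a closed set. So a general $y\in\mathfrak n_\alpha$ lies in $O$.

Let $u_{-\alpha}(t)$ be the root subgroup of $-\alpha$. The $\beta$-coordinate of $u_{-\alpha}(t)y$ is
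$$\sum_{i=0}^r c_i\,y_{\beta+i\alpha}\,t^i,\qquad c_i=\pm\tbinom ri\ \text{ for }\mathfrak g,\qquad c_i=\pm1\ \text{ for }\mathfrak g^*.$$
All $c_i$ are nonzero, so for general $y$ this polynomial has $r$ distinct roots. Each root gives a $\beta$-line in $\mathcal B_y$ through the point $u_{-\alpha}(-t)B$. These lines are distinct, because a $\beta$-line meets $P_\alpha/B$ at most once. ∎

## 5. Proof of Theorem A in type $G_2$

The characters $\chi_{1,1}$, $\chi_{2,1}=V$, $\chi_{2,2}$, $\chi_{1,3}$, $\chi_{1,4}$, $\chi_{1,2}$ have $b=0,1,2,3,3,6$. The linear character $\chi_{1,3}$ is $1$ on $s_\alpha$ and $-1$ on $s_\beta$.

Rule 1 determines $\rho_O$ when $d\ne3$. By Rule 3 with $J=\{\alpha\}$, the character $\chi_{1,3}$ does not live on $A_1$. So $\rho_{A_1}=\chi_{1,4}$.

If $(\tilde A_1)_2$ exists, Rule 1 assigns it $\chi_{1,3}$, and all six characters are placed.

Otherwise $\phi=\phi_{\chi_{1,3}}$ is nontrivial, so $\chi_{1,3}$ lives on $G_2(a_1)$. Rule 2 and Lemma 2 give $1+\dim\phi=|\mathcal C_{\{\beta\}}|\ge3$. Hence $\phi=(21)$. ∎

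## 6. Proof of Theorem A in type $F_4$

Here "$p=2$" always refers to $E=\mathfrak g^*$.

### 6.1. Characters

The group $W$ maps onto $\langle s_1,s_2\rangle\times\langle s_3,s_4\rangle=S_3\times S_3$. Let $\chi_{1,3}$ and $\chi_{2,3}$ be the sign and two-dimensional characters of the first factor. Let $\chi_{1,2}$ and $\chi_{2,1}$ be those of the second. Put $\chi_{1,1}=1$, $\chi_{1,4}=\mathrm{sgn}$, $\Lambda=\Lambda^2V$ and $Q=S^2V-1$. The other irreducible characters are, with $1\le i\le4$,
$$\chi_{2,2}=\chi_{2,1}\mathrm{sgn},\qquad\chi_{2,4}=\chi_{2,3}\mathrm{sgn},\qquad\chi_{4,1}=\chi_{2,1}\chi_{2,3},$$
$$\chi_{4,i+1}=V\chi_{1,i},\qquad\chi_{8,i}=V\chi_{2,i},\qquad\chi_{9,i}=Q\chi_{1,i},$$
$$\chi_{6,1}=\Lambda\chi_{1,2},\qquad\chi_{6,2}=\Lambda,\qquad\chi_{12,1}=\Lambda\chi_{2,1},\qquad\chi_{16,1}=V\chi_{4,1}.$$

By [GP], the values $b=0,1,2,5,8,10,13,24$ are each taken once, by
$$\chi_{1,1},\ \chi_{4,2},\ \chi_{9,1},\ \chi_{16,1},\ \chi_{4,1},\ \chi_{9,4},\ \chi_{4,5},\ \chi_{1,4}$$
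respectively. The other values are listed in Step 1 below.

We need restrictions to three small subgroups. On $W_{124}$ and $W_{134}$, both isomorphic to $S_3\times S_2$, let $\sigma$ and $\delta$ be the two-dimensional and sign characters of $S_3$, and let $\eta$ be the sign of $S_2$. On both groups,
$$V=1+\eta+\sigma,\qquad\Lambda=\delta+\eta+\sigma+\sigma\eta,\qquad Q=2+\eta+2\sigma+\sigma\eta.$$
The tuple $(\chi_{1,2},\chi_{1,3},\chi_{2,1},\chi_{2,3})$ restricts to $(\eta,\delta,1+\eta,\sigma)$ on $W_{124}$, and to $(\delta,\eta,\sigma,1+\eta)$ on $W_{134}$.

On the dihedral group $W_{23}$ the same tuple restricts to $(\epsilon,\epsilon',1+\epsilon,1+\epsilon')$, where $\epsilon\epsilon'$ is the sign character. If $U$ is the reflection character of $W_{23}$, then
$$V=2+U,\qquad\Lambda=1+\epsilon\epsilon'+2U,\qquad Q=3+\epsilon+\epsilon'+2U.$$

Multiplying out gives the two tables that we use.

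**Table I** (for Rule 3).

| $J$ | $O_J$ | $d(O_J)$ | some characters with a $W_J$-fixed vector |
|---|---|---|---|
| 4 | $\tilde A_1$ | 13 | $\chi_{2,2}$ |
| 34 | $\tilde A_2$ | 9 | $\chi_{1,3},\ \chi_{8,2}$ |
| 23 | $B_2$ | 6 | $\chi_{4,1},\ \chi_{6,2},\ \chi_{9,2},\ \chi_{9,3}$ |
| 134 | $\tilde A_2+A_1$ | 6 | $\chi_{4,4},\ \chi_{9,3}$ |
| 123 | $B_3$ or $(B_3)_2$ | 3 or 4 | $\chi_{2,1}$ |
| 234 | $C_3$ | 3 | $\chi_{2,3},\ \chi_{8,3}$ |

For the last two rows, $W_J$ acts on the two-dimensional representation through a single reflection, and it fixes a vector of $V$.

**Table II** (for Rule 2). The five columns are the multiplicities of $\delta\eta$ and $\delta$ on $W_{124}$, of $\delta\eta$ and $\delta$ on $W_{134}$, and of $\epsilon\epsilon'$ on $W_{23}$.

| | (1) $m_{124}$ | (2) $m_{12}-m_{124}$ | (3) $m_{134}$ | (4) $m_{34}-m_{134}$ | (5) $m_{23}$ |
|---|---|---|---|---|---|
| $\chi_{12,1}$ | 1 | 1 | 1 | 1 | 1 |
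| $\chi_{16,1}$ | 1 | 1 | 1 | 1 | 2 |
| $\chi_{9,2}$ | 0 | 0 | 1 | 2 | 1 |
| $\chi_{9,3}$ | 1 | 2 | 0 | 0 | 1 |
| $\chi_{6,2}$ | 0 | 1 | 0 | 1 | 1 |
| $\chi_{4,4}$ | 1 | 1 | 0 | 0 | 0 |
| $\chi_{4,1}$ | 0 | 0 | 0 | 0 | 1 |
| $\chi_{1,3}$ | 0 | 1 | 0 | 0 | 0 |
| $\chi_{1,2}$ | 0 | 0 | 0 | 1 | 0 |

By Rule 2, the row of $\rho$ gives the multiplicities of $\phi_\rho$ in the permutation characters of the five $A$-sets
$$\mathcal C_{124},\qquad\mathcal C_{12}\setminus\mathcal C_{124},\qquad\mathcal C_{134},\qquad\mathcal C_{34}\setminus\mathcal C_{134},\qquad\mathcal C_{23}.\tag{5}$$

Finally, we recall the eleven transitive permutation characters of $S_4$. Each contains $(4)$ once.

**Table III.**

| stabiliser | degree | $(31)$ | $(22)$ | $(211)$ | $(1^4)$ |
|---|---|---|---|---|---|
| $S_4$ | 1 | 0 | 0 | 0 | 0 |
| $\mathrm{Alt}_4$ | 2 | 0 | 0 | 0 | 1 |
| dihedral of order 8 | 3 | 0 | 1 | 0 | 0 |
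| $S_3$ | 4 | 1 | 0 | 0 | 0 |
| $\langle(12),(34)\rangle$ | 6 | 1 | 1 | 0 | 0 |
| $\langle(1234)\rangle$ | 6 | 0 | 1 | 1 | 0 |
| normal four-group | 6 | 0 | 2 | 0 | 1 |
| $\langle(123)\rangle$ | 8 | 1 | 0 | 1 | 1 |
| $\langle(12)\rangle$ | 12 | 2 | 1 | 1 | 0 |
| $\langle(12)(34)\rangle$ | 12 | 1 | 2 | 1 | 1 |
| $1$ | 24 | 3 | 2 | 3 | 1 |

### 6.2. Placing the characters

**Step 1: the characters $\rho_O$.** Rule 1 decides $\rho_O$ when only one character has $b=d(O)$. In the other cases we apply Rule 3 with Table I, and injectivity.

| $d$ | characters with $b=d$ | excluded by Rule 3 | conclusion |
|---|---|---|---|
| 3 | $\chi_{8,1},\chi_{8,3}$ | $\chi_{8,3}$ on $B_3$ | $B_3$: $\chi_{8,1}$; $C_3$: $\chi_{8,3}$ |
| 4 | $\chi_{2,1},\chi_{2,3},\chi_{12,1}$ | $\chi_{2,3}$ on any orbit with $d=4$; $\chi_{2,1}$ on $F_4(a_3)$ | $F_4(a_3)$: $\chi_{12,1}$; $(B_3)_2$: $\chi_{2,1}$ |
| 6 | $\chi_{6,1},\chi_{6,2},\chi_{9,2},\chi_{9,3}$ | the last three on $\tilde A_2+A_1$; $\chi_{9,3}$ on $B_2$ | $\tilde A_2+A_1$: $\chi_{6,1}$; $B_2$: $\chi_{6,2}$ or $\chi_{9,2}$ |
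| 7 | $\chi_{4,3},\chi_{4,4}$ | $\chi_{4,4}$ | $A_2+\tilde A_1$: $\chi_{4,3}$ |
| 9 | $\chi_{8,2},\chi_{8,4}$ | $\chi_{8,2}$ on $A_2$ | $A_2$: $\chi_{8,4}$; $\tilde A_2$: $\chi_{8,2}$ |
| 12 | $\chi_{1,2},\chi_{1,3}$ | $\chi_{1,3}$ | $(A_2)_2$: $\chi_{1,2}$ |
| 16 | $\chi_{2,2},\chi_{2,4}$ | $\chi_{2,2}$ | $A_1$: $\chi_{2,4}$ |

Let $\psi$ be whichever of $\chi_{6,2},\chi_{9,2}$ is not $\rho_{B_2}$. The characters with nontrivial $\phi_\rho$ are then
$$\chi_{2,3},\ \chi_{2,2},\ \psi,\ \chi_{9,3},\ \chi_{4,4},\ \chi_{4,1},\ \chi_{1,3},$$
together with $\chi_{2,1}$ and $\chi_{1,2}$ if $p\ne2$. They live on orbits with $A\neq1$, and an orbit with $A=S_2$ takes at most one of them.

**Step 2: the two-dimensional characters.** By Table I, $\chi_{2,3}$ lives on an orbit with $d\le3$. If $p=2$, the only choice is $F_4(a_1)$.

If $p\ne2$, the same bound holds for $\chi_{2,1}$. So these two characters occupy $F_4(a_1)$ and $F_4(a_2)$ in some order. We have $m_2(V)=1$ and $m_2(\chi_{2,1})=0$. If $\chi_{2,1}$ lived on $F_4(a_1)$, Rule 2 would give $|\mathcal C_2|=1$, contrary to Lemma 2. Hence $\chi_{2,3}$ lives on $F_4(a_1)$ and $\chi_{2,1}$ on $F_4(a_2)$.

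Let $O$ be the orbit on which $\chi_{2,2}=\chi_{2,1}\mathrm{sgn}$ lives. Table I gives $m_{123}(\chi_{2,2})>0$, so $m_{123}(\rho_O)>0$ by Rule 2. A $W_{123}$-anti-invariant polynomial is divisible by the product of nine roots, so $d(O)=b(\rho_O)\ge9$. Thus $O$ is $A_2$ or $\tilde A_1$.

Now $\rho_{A_2}=V\chi_{2,3}\,\mathrm{sgn}$ has $m_{123}=0$. Indeed, on $W_{123}$ the character $\chi_{2,3}$ is irreducible of degree 2, while the constituents of $V$ have degrees 1 and 3. So $O=\tilde A_1$.

**Step 3: $\rho_{B_2}=\chi_{9,2}$.** By Table I, none of $\psi,\chi_{9,3},\chi_{4,4},\chi_{4,1},\chi_{1,3}$ lives on $A_2$. So each lives on $F_4(a_3)$, $C_3(a_1)$ or $B_2$. We use two observations.

- In a permutation character of $S_2$, the sign occurs at most as often as the trivial character. So if $\rho$ lives on $O=C_3(a_1)$ or $B_2$, its row in Table II is entrywise at most the row of $\rho_O$.
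- On $F_4(a_3)$ all five sets (5) are transitive, because the row of $\chi_{12,1}$ consists of ones.

By the first observation and column 2, $\chi_{9,3}$ lives on $F_4(a_3)$.

Suppose that $\rho_{B_2}=\chi_{6,2}$. Then column 4 shows in the same way that $\chi_{9,2}$ lives on $F_4(a_3)$. Columns 2 and 4 now both give transitive permutation characters of $S_4$ with a repeated constituent. By Table III, both contain $(22)$. So there is a character $\rho$ on $F_4(a_3)$ with $\phi_\rho=(22)$ and with nonzero entries in both columns.

Every character not yet placed appears in Table II. The only rows that are nonzero in both columns are those of $\chi_{12,1}$, $\chi_{16,1}$ and $\chi_{6,2}$. Under our assumption all three have trivial $\phi$, a contradiction.

Hence $\rho_{B_2}=\chi_{9,2}$ and $\psi=\chi_{6,2}$. Column 2 now excludes $\chi_{6,2}$, $\chi_{4,4}$ and $\chi_{1,3}$ from $B_2$. Each of these three therefore lives on $F_4(a_3)$ or $C_3(a_1)$.

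**Step 4: two conics.** Let $x\in F_4(a_3)$. We show that $|\mathcal C_{124}|\le4$. The link between this orbit and pencils of conics is familiar in characteristic 0; compare [DLP].

For $J=124$ or $134$, the fibres of $G/B\to G/P_J$ have dimension $4=d$. By Lemma 1 each member of $\mathcal C_J$ is a union of such fibres, hence a single fibre. Since $\bigcap_{g\in P_J}g\mathfrak n=\mathfrak n_J$, we may identify
$$\mathcal C_J=\{gP_J:g^{-1}x\in\mathfrak n_J\}.$$
By column 3 and Step 3, $\mathcal C_{134}$ is a single point. After conjugating $x$, we therefore have $x\in\mathfrak n_{134}$ and $Z_G(x)\subset P_{134}$. It follows that
$$Y=\{gP_{124}:\ g\in P_{134},\ g^{-1}x\in\mathfrak n_{124}\}$$
is an $A$-stable subset of $\mathcal C_{124}$. It lies in $P_{134}/P_{14}\cong\mathbb P^2$. This plane is homogeneous under the subgroup $L\cong SL_3$ with simple roots $\alpha_3,\alpha_4$.

For $g\in L$ we have $g^{-1}x\in\mathfrak n_{134}$. This vector lies in $\mathfrak n_{124}$ exactly when $(g^{-1}x)_\gamma=0$ for $\gamma=\alpha_2$ and $\gamma=\alpha_1+\alpha_2$.

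Neither $\gamma$ involves $\alpha_3$ or $\alpha_4$. So the linear form $y\mapsto y_\gamma$ on $\mathfrak n_{134}$ is a $(B\cap L)$-eigenvector of weight $-\gamma$. In both cases
$$\langle-\gamma,\alpha_3^\vee\rangle=2,\qquad\langle-\gamma,\alpha_4^\vee\rangle=0.$$
Hence $g\mapsto(g^{-1}x)_\gamma$ is a section of $\mathcal O(2)$ on $\mathbb P^2$.

Thus $Y$ is the common zero set of two quadratic forms on $\mathbb P^2$, and so it is nonempty. It is finite because it lies in $\mathcal C_{124}$, so $|Y|\le4$ by Bézout's theorem. Since $A$ is transitive on $\mathcal C_{124}$, we have $Y=\mathcal C_{124}$.

By Table III, the permutation character of $\mathcal C_{124}$ has at most two constituents. In column 1, the characters $\chi_{12,1}$ and $\chi_{9,3}$ already supply two. So $\chi_{4,4}$ does not live on $F_4(a_3)$, and it lives on $C_3(a_1)$. That orbit is now full, so $\chi_{6,2}$ and $\chi_{1,3}$ live on $F_4(a_3)$.

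**Step 5: the local systems on $F_4(a_3)$.** Write $\phi_{i,j}$ for $\phi_{\chi_{i,j}}$.

Column 2 gives the transitive permutation character
$$(4)+2\phi_{9,3}+\phi_{6,2}+\phi_{1,3},$$
with four distinct constituents. In Table III only the stabiliser $\langle(12)\rangle$ gives this shape. So $\phi_{9,3}=(31)$ and $\{\phi_{6,2},\phi_{1,3}\}=\{(22),(211)\}$. Any further character on $F_4(a_3)$ would have $\phi=(1^4)$.

Column 4 gives $(4)+\phi_{6,2}$, with an extra term $(1^4)$ if $\chi_{1,2}$ lives on $F_4(a_3)$. Of the four possibilities, only $(4)+(22)$ appears in Table III. So $\phi_{6,2}=(22)$ and $\phi_{1,3}=(211)$, and $\chi_{1,2}$ does not live on $F_4(a_3)$.

Column 5 gives $(4)+(31)+(22)$, with an extra term $(1^4)$ if $\chi_{4,1}$ lives on $F_4(a_3)$. A transitive $S_4$-set cannot have seven elements. So $\chi_{4,1}$ lives on $B_2$.

For $p=2$ all 25 characters are now placed. For $p\neq2$ only $\chi_{1,2}$ remains, and the only place left for it is the nontrivial local system on $A_2$. In both cases the pair $(F_4(a_3),(1^4))$ is outside the image. This proves Theorem A. ∎
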